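\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Weak solutions of the thin film Muskat system]{A short proof of existence and stability of weak solutions for the thin film Muskat system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65; 35K40; 35D30; 35B35; 35Q35}
\keywords{Degenerate parabolic system, weak solutions, exponential stability, mixed Galerkin method}

\begin{document}

\begin{abstract}
Escher, Lauren\c cot, and Matioc showed that the thin film Muskat system on an interval has global nonnegative weak solutions which obey two energy inequalities and become flat exponentially fast. We give an elementary proof. If the flux law is divided by the mobility before it is projected onto finitely many Fourier modes, the resulting ordinary differential equation satisfies both energy identities exactly, and a single passage to the limit yields the solution.
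\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the degenerate parabolic system
\begin{equation}\label{eq:S}
\left\{
\begin{array}{ll}
\p_t f=\p_x(f\p_x p),\qquad & p:=(1+R)f+Rg,\\[1ex]
\p_t g=\p_x(g\p_x q), & q:=R_\mu(f+g),
\end{array}
\right.
\qquad (t,x)\in(0,\infty)\times(0,L),
\end{equation}
with no-flux conditions at $x=0,L$ and initial data $(f_0,g_0)$. Here $R$ and $R_\mu$ are positive constants, and $f$ and $g$ are the thicknesses of two fluid layers lying one above the other in a porous medium, see \cite{EMM}. Let $\theta:=R/R_\mu$ and $\Phi(r):=r\ln r-r+1$ for $r\ge0$. The functionals
\[
\E_1(f,g):=\int_0^L\big[\Phi(f)+\theta\Phi(g)\big]\,dx,\qquad
\E_2(f,g):=\int_0^L\big[f^2+R(f+g)^2\big]\,dx
\]
formally decrease along solutions, at the rates $\E_2(\p_xf,\p_xg)$ and $2\D(f,g)$ respectively, where
\begin{align*}
\D(f,g)&:=\int_0^L\big[f|\p_xp|^2+\theta g|\p_xq|^2\big]\,dx\\
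&\phantom{:}=\int_0^L\big[f\big((1+R)\p_xf+R\p_xg\big)^2+RR_\mu\, g(\p_xf+\p_xg)^2\big]\,dx .
\end{align*}
The first law comes from testing \eqref{eq:S} with $(\ln f,\theta\ln g)$, the second from testing with $(p,\theta q)$. To construct weak solutions one needs a solvable approximation which tolerates both tests.

Escher, Lauren\c cot, and Matioc \cite{ELM} achieved this with a nonlocal regularisation. Their proof uses Amann's quasilinear theory, a regularity bootstrap, the maximum principle, an additional $H^1$-estimate, and a modified version of $\E_2$. Other constructions have appeared since, with different aims. Lauren\c cot and Matioc used a Wasserstein minimising scheme on the real line \cite{LM1}. Alkhayal, Issa, Jazar, and Monneau \cite{AIJM} treated tori of any dimension by a time discretisation, Schaefer's theorem, and three successive limits. For bounded data, bounded solutions are obtained in \cite{LM2,LM3} from an implicit Euler scheme, each step of which is solved by a regularisation and a fixed point argument. Ait Hammou Oulhaj \cite{A} proved the convergence of an upwind finite volume scheme which controls both functionals.

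The usual Galerkin method is more elementary than these, but $\ln f$ is not an admissible test function for it. One therefore takes the Galerkin limit for a nondegenerate problem, recovers the estimate for $\E_1$ in that limit, and then removes the regularisation, as is done for the fourth order analogue of \eqref{eq:S} in \cite{M}. We avoid this detour by writing the first equation as
\begin{equation}\label{eq:mixed}
\p_tf=\p_xJ,\qquad \frac Jf=\p_xp,
\end{equation}
and projecting only the second relation. The two energy laws now come from testing that relation with $\p_xf$ and with $J$. If $f$ is a cosine polynomial and $J$ is a sine polynomial of the same degree, both tests are admissible. Apart from basic facts on Lebesgue and Sobolev spaces and on Fourier series, the proof then needs only the theorems of Picard--Lindel\"of and Arzel\`a--Ascoli.

The ingredients have precedents. The form \eqref{eq:mixed} is the one used in mixed finite element methods \cite{BCW} and in schemes based on Onsager's principle \cite{CLX}. Our projected flux law is a spectral counterpart of the harmonic mean mobilities by which Gr\"un and Rumpf \cite{GR} and Zhornitskaya and Bertozzi \cite{ZB} retain both energy and entropy for the thin film equation. Regularising mobility and entropy together, and reading off nonnegativity from the entropy bound, goes back to Bernis and Friedman \cite{BF}; see \cite{EG,AIJM} for truncations like the one below. What we add is the combination of these ideas into a proof with one parameter and no error terms in the energy laws.

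We prove the following two results, which contain \cite[Theorems~1.1 and~1.2]{ELM}.

\begin{thm}\label{T:1}
Let $R,R_\mu>0$ and let $f_0,g_0\in L_2((0,L))$ be nonnegative. There are weakly continuous functions $f,g:[0,\infty)\to L_2((0,L))$ with $(f,g)(0)=(f_0,g_0)$ such that, for every $T>0$,
\begin{itemize}
\item[$(i)$] $f(T)\ge0$ and $g(T)\ge0$,
\item[$(ii)$] $f,g\in L_\infty((0,T),L_2((0,L)))\cap L_2((0,T),H^1((0,L)))$,
\end{itemize}
and, for every $\psi\in W^1_\infty((0,L))$,
\begin{equation}\label{eq:weak}
\begin{aligned}
\int_0^L(f(T)-f_0)\psi\,dx&=-\int_0^T\!\!\int_0^Lf\,\p_xp\,\p_x\psi\,dx\,dt,\\
\int_0^L(g(T)-g_0)\psi\,dx&=-\int_0^T\!\!\int_0^Lg\,\p_xq\,\p_x\psi\,dx\,dt.
\end{aligned}
\end{equation}
In addition, for every $T>0$,
\begin{align*}
(a)\quad&\|f(T)\|_1=\|f_0\|_1,\qquad\|g(T)\|_1=\|g_0\|_1,\\
(b)\quad&\E_1(f(T),g(T))+\int_0^T\E_2(\p_xf,\p_xg)\,dt\le\E_1(f_0,g_0),\\
(c)\quad&\E_2(f(T),g(T))+2\int_s^T\D(f,g)\,dt\le\E_2(f(s),g(s))
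\quad\text{for $s=0$ and a.e.\ $s\in(0,T)$.}
\end{align*}
\end{thm}

\begin{rem}
For $\xi,\eta\in\R$ we have
\begin{equation}\label{eq:sq}
\xi^2+R(\xi+\eta)^2=\frac12\xi^2+\frac{R}{1+2R}\eta^2+\frac{((1+2R)\xi+2R\eta)^2}{2(1+2R)}.
\end{equation}
Hence $\E_2$ is equivalent to the squared norm of $L_2\times L_2$, and $(b)$ implies the corresponding inequality in \cite{ELM}, where the dissipation is $\frac12\|\p_xf\|_2^2+\frac R{1+2R}\|\p_xg\|_2^2$. Inequality $(c)$ appears there with $s=0$ and without the factor $2$.
\end{rem}

\begin{thm}[Exponential stability]\label{T:2}
For every pair $(f,g)$ with the properties listed in Theorem~\ref{T:1} there are $M,\omega>0$ such that
\[
\left\|f(t)-\frac1L\int_0^Lf_0\,dx\right\|_2^2+\left\|g(t)-\frac1L\int_0^Lg_0\,dx\right\|_2^2\le Me^{-\omega t}\qquad\text{for all $t\ge0$.}
\]
\end{thm}

Section~\ref{sec:1} sets up the finite-dimensional system and its two energy identities. In Section~\ref{sec:2} we let the dimension tend to infinity, which proves Theorem~\ref{T:1}, and then deduce Theorem~\ref{T:2} from $(a)$--$(c)$.

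\medskip

Function spaces are taken over $(0,L)$ unless a domain is indicated, $\|\cdot\|_r$ is the norm of $L_r$, and $Q_T:=(0,T)\times(0,L)$ for $T\in(0,\infty]$. The letter $C$ stands for constants determined by $L$, $R$, $R_\mu$, $f_0$, and $g_0$.

\section{The approximate system}\label{sec:1}

For $n\ge1$ let
\[
V_n:=\operatorname{span}\{\cos(k\pi x/L):0\le k\le n\},\qquad
W_n:=\operatorname{span}\{\sin(k\pi x/L):1\le k\le n\},
\]
and let $P_n$ and $\Pi_n$ be the orthogonal projections of $L_2$ onto $V_n$ and $W_n$. The derivative $\p_x$ maps each of these spaces into the other, and the elements of $W_n$ vanish at $x=0,L$. Integration by parts in the Fourier coefficients and Parseval's identity give
\begin{equation}\label{eq:tail}
\|v-P_nv\|_2\le\frac{L}{\pi n}\|\p_xv\|_2,\qquad
\|w-\Pi_nw\|_2\le\frac{L}{\pi n}\|\p_xw\|_2
\end{equation}
for $v\in H^1$ and $w\in H^1_0$.

We truncate the mobility and the entropy density by setting
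\[
m_n(r):=\max\{r,1/n\},\qquad \Phi_n(r):=\int_1^r\frac{r-\sigma}{m_n(\sigma)}\,d\sigma,\qquad r\in\R.
\]
Then $\Phi_n\in C^2(\R)$ is nonnegative, $\Phi_n''=1/m_n$, and $\Phi_n\le\Phi_{n+1}$. Moreover,
\begin{equation}\label{eq:Phi}
\Phi_n(r)\nearrow\Phi(r)\quad\text{for $r\ge0$},\qquad \Phi_n(r)\ge\frac n2r^2\quad\text{for $r\le0$}.
\end{equation}
We write $\E_{1,n}$ for the functional $\E_1$ with $\Phi_n$ in place of $\Phi$.

As initial data $f_{0n},g_{0n}\in V_n$ we take the Fej\'er means of the cosine series of $f_0$ and $g_0$. They are nonnegative and converge to $f_0$ and $g_0$ in $L_2$. Since $\Phi$ is continuous and $0\le\Phi(r)\le(r-1)^2$, the functional $\E_1$ is continuous on the nonnegative cone of $L_2\times L_2$. Thus
\begin{equation}\label{eq:id}
\E_{1,n}(f_{0n},g_{0n})\le\E_1(f_{0n},g_{0n})\longrightarrow\E_1(f_0,g_0).
\end{equation}

The approximate problem is to find $f_n(t),g_n(t)\in V_n$ and $J_n(t),K_n(t)\in W_n$ such that $(f_n,g_n)(0)=(f_{0n},g_{0n})$ and
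\begin{subequations}\label{eq:G}
\begin{align}
\p_tf_n&=\p_xJ_n,&\p_tg_n&=\p_xK_n,\label{eq:Ga}\\
\Pi_n\Big(\frac{J_n}{m_n(f_n)}\Big)&=\p_xp_n,&\Pi_n\Big(\frac{K_n}{m_n(g_n)}\Big)&=\p_xq_n,\label{eq:Gb}
\end{align}
\end{subequations}
where $p_n:=(1+R)f_n+Rg_n$ and $q_n:=R_\mu(f_n+g_n)$. We also put
\[
j_n:=\frac{J_n}{\sqrt{m_n(f_n)}},\qquad k_n:=\frac{K_n}{\sqrt{m_n(g_n)}}.
\]

\begin{lemma}\label{L:1}
Problem \eqref{eq:G} has a unique solution with $f_n,g_n\in C^1([0,\infty),V_n)$, and
\begin{align}
\frac d{dt}\E_{1,n}(f_n,g_n)&=-\E_2(\p_xf_n,\p_xg_n),\label{eq:E1}\\
\frac d{dt}\E_2(f_n,g_n)&=-2\big(\|j_n\|_2^2+\theta\|k_n\|_2^2\big).\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
For $v\in V_n$, the linear map $J\mapsto\Pi_n(J/m_n(v))$ of $W_n$ into itself is invertible, because its quadratic form $\int_0^LJ^2/m_n(v)\,dx$ is positive definite. It is Lipschitz continuous in $v$, since $1/m_n$ is a Lipschitz function. So \eqref{eq:Gb} determines $(J_n,K_n)$ as a locally Lipschitz function of $(f_n,g_n)$, and \eqref{eq:Ga} is an ordinary differential equation in $V_n\times V_n$ with a unique maximal solution.

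We integrate by parts, using $J_n=0$ at $x=0,L$, and test \eqref{eq:Gb} with $\p_xf_n\in W_n$ and with $J_n\in W_n$. This gives
\begin{align*}
\int_0^L\Phi_n'(f_n)\p_tf_n\,dx&=-\int_0^L\frac{J_n}{m_n(f_n)}\,\p_xf_n\,dx=-\int_0^L\p_xp_n\,\p_xf_n\,dx,\\
\int_0^Lp_n\p_tf_n\,dx&=-\int_0^LJ_n\,\p_xp_n\,dx=-\|j_n\|_2^2.
\end{align*}
The same identities hold for $(g_n,q_n,K_n,k_n)$. Multiplying those by $\theta$ and adding, we obtain \eqref{eq:E1} and \eqref{eq:E2}, because
\begin{align*}
\p_xp_n\,\p_xf_n+\theta\,\p_xq_n\,\p_xg_n&=|\p_xf_n|^2+R|\p_x(f_n+g_n)|^2,\\
p_n\p_tf_n+\theta q_n\p_tg_n&=\tfrac12\p_t\big[f_n^2+R(f_n+g_n)^2\big].
\end{align*}
By \eqref{eq:E2} the solution stays bounded in $V_n\times V_n$, so it is global.
\end{proof}

\section{Weak solutions}\label{sec:2}

In the construction we write out the arguments for $f_n$; those for $g_n$ are identical. Integrating \eqref{eq:E1} and \eqref{eq:E2} in time and using \eqref{eq:sq}, \eqref{eq:Phi}, and \eqref{eq:id}, we get
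\begin{gather}
\sup_{t\ge0}\|f_n(t)\|_2+\|\p_xf_n\|_{L_2(Q_\infty)}+\|j_n\|_{L_2(Q_\infty)}\le C,\label{eq:bd}\\
\sup_{t\ge0}\|\min\{f_n(t),0\}\|_2^2\le\frac Cn.\label{eq:neg}
\end{gather}
Since \eqref{eq:Ga} holds pointwise, we also have
\begin{equation}\label{eq:wn}
\int_0^L(f_n(T)-f_n(s))\psi\,dx=-\int_s^T\!\!\int_0^LJ_n\,\p_x\psi\,dx\,dt,\qquad 0\le s\le T,\quad\psi\in W^1_\infty.
\end{equation}
The next lemma is the standard compactness argument for Galerkin approximations.

\begin{lemma}\label{L:2}
There are a weakly continuous function $f:[0,\infty)\to L_2$ and $j\in L_2(Q_\infty)$ such that, along a subsequence,
\begin{align}
&f_n(t)\rightharpoonup f(t)\ \text{ in $L_2$ for all $t\ge0$, strongly for $t=0$ and for a.e.\ $t$},\label{eq:c1}\\
&f_n\to f\ \text{ in $L_2(Q_T)$ for all $T<\infty$},\label{eq:c2}\\
&\p_xf_n\rightharpoonup\p_xf\ \text{ and }\ j_n\rightharpoonup j\ \text{ in $L_2(Q_\infty)$}.\label{eq:c3}
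\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:bd}, $\|J_n\|_1\le\|m_n(f_n)\|_1^{1/2}\|j_n\|_2\le C\|j_n\|_2$. The right-hand side of \eqref{eq:wn} is therefore bounded in modulus by $C\|\p_x\psi\|_\infty(T-s)^{1/2}$. Hence each cosine coefficient of $f_n$ is bounded and H\"older continuous in time, uniformly in $n$. By the Arzel\`a--Ascoli theorem, every coefficient converges locally uniformly on $[0,\infty)$ along a diagonal subsequence. Together with the $L_2$-bound, this gives $f_n(t)\rightharpoonup f(t)$ for all $t$, with $f$ weakly continuous.

By \eqref{eq:tail} and \eqref{eq:bd}, for every $N\ge1$,
\[
\|f_n-f\|_{L_2(Q_T)}\le\frac CN+\|P_N(f_n-f)\|_{L_2(Q_T)}+\|P_Nf-f\|_{L_2(Q_T)}.
\]
Letting $n\to\infty$ and then $N\to\infty$ proves \eqref{eq:c2}. A further extraction gives strong convergence for a.e.\ $t$ and, by \eqref{eq:bd}, also \eqref{eq:c3}. At $t=0$ we have $f_{0n}\to f_0$ by construction.
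\end{proof}

From now on $n$ runs through a subsequence along which Lemma~\ref{L:2} holds for both $(f_n,j_n)$ and $(g_n,k_n)$, with limits $(f,j)$ and $(g,k)$. The functions $p$ and $q$ are defined from $f$ and $g$ as in \eqref{eq:S}.

\subsection{Construction of the solution}

Property $(i)$ follows from \eqref{eq:neg} and \eqref{eq:c1}, and $(ii)$ follows from \eqref{eq:bd}. As $f\ge0$, we have $|m_n(f_n)-f|\le|f_n-f|+1/n$. Hence $m_n(f_n)\to f$ and $\sqrt{m_n(f_n)}\to\sqrt f$ in $L_2(Q_T)$, and \eqref{eq:c3} yields
\begin{equation}\label{eq:prod}
J_n=\sqrt{m_n(f_n)}\,j_n\rightharpoonup\sqrt f\,j,\qquad m_n(f_n)\p_xp_n\rightharpoonup f\p_xp\qquad\text{in $L_1(Q_T)$.}
\end{equation}

We claim that the two limits coincide. Fix $\varphi\in C_c^\infty(Q_T)$ and put $w_n:=m_n(f_n)\varphi$. Then $w_n(t)\in H_0^1$ and
\[
|\p_xw_n|\le|\p_xf_n|\,|\varphi|+(1+|f_n|)\,|\p_x\varphi|,
\]
so $(\p_xw_n)$ is bounded in $L_2(Q_T)$. By \eqref{eq:Gb} and the symmetry of $\Pi_n$,
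\[
\int_{Q_T}\big(J_n-m_n(f_n)\p_xp_n\big)\varphi\,dx\,dt=\int_{Q_T}\frac{J_n}{m_n(f_n)}\,(w_n-\Pi_nw_n)\,dx\,dt.
\]
Now $|J_n|/m_n(f_n)\le\sqrt n\,|j_n|$. By \eqref{eq:tail}, the modulus of the right-hand side is at most
\[
\sqrt n\,\|j_n\|_{L_2(Q_T)}\cdot\frac L{\pi n}\|\p_xw_n\|_{L_2(Q_T)},
\]
which tends to zero. This proves the claim, that is,
\begin{equation}\label{eq:flux}
\sqrt f\,j=f\p_xp\qquad\text{and, likewise,}\qquad\sqrt g\,k=g\p_xq\qquad\text{a.e.\ in $Q_\infty$.}
\end{equation}

Take $s=0$ in \eqref{eq:wn} and let $n\to\infty$. By \eqref{eq:c1}, \eqref{eq:prod}, and \eqref{eq:flux}, we obtain \eqref{eq:weak} for every $T>0$. The choice $\psi=1$ and $(i)$ give $(a)$.

\subsection{The energy inequalities}

Fix $T>0$ and $N\ge1$. For $n\ge N$ we have $\Phi_N\le\Phi_n$, so \eqref{eq:E1} and \eqref{eq:id} give
\[
\E_{1,N}(f_n(T),g_n(T))+\int_0^T\E_2(\p_xf_n,\p_xg_n)\,dt\le\E_1(f_{0n},g_{0n}).
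\]
Both terms on the left are integrals of nonnegative continuous convex functions, and are therefore weakly lower semicontinuous in $L_2$. We let $n\to\infty$, using \eqref{eq:c1}, \eqref{eq:c3}, and \eqref{eq:id}, and obtain $(b)$ with $\E_{1,N}$ in place of $\E_1$ on the left. By $(i)$ and \eqref{eq:Phi}, monotone convergence as $N\to\infty$ gives $(b)$.

Next, let $s\in[0,T)$ be a time at which $(f_n(s),g_n(s))$ converges strongly. By \eqref{eq:c1}, this covers $s=0$ and almost every $s$. Integrating \eqref{eq:E2} over $(s,T)$ and using weak lower semicontinuity again, we find
\[
\E_2(f(T),g(T))+2\int_s^T\big(\|j\|_2^2+\theta\|k\|_2^2\big)\,dt\le\E_2(f(s),g(s)).
\]
By \eqref{eq:flux}, $f|\p_xp|^2$ equals $j^2$ where $f>0$, and it vanishes elsewhere. Thus $f|\p_xp|^2\le j^2$ and, likewise, $g|\p_xq|^2\le k^2$. This gives $(c)$ and completes the proof of Theorem~\ref{T:1}.\qed

\subsection{Exponential convergence}

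We now prove Theorem~\ref{T:2}. The idea is that, by $(b)$, the dissipation $\D$ can degenerate only on a set of times of finite measure. Let $A:=\|f_0\|_1/L$ and $B:=\|g_0\|_1/L$. By $(i)$ and $(a)$, these are the mean values of $f(t)$ and $g(t)$ for all $t$, so that
\[
y(t):=\E_2(f(t)-A,g(t)-B)=\E_2(f(t),g(t))-\E_2(A,B).
\]

Let $G$ be the set of times $t>0$ at which $f(t),g(t)\in H^1$ and both $f(t)\ge A/2$ and $g(t)\ge B/2$ on $(0,L)$. If $f(t)\in H^1$ takes a value below $A/2$, then $A>0$ by $(i)$, and
\[
A/2<\|f(t)-A\|_\infty\le\sqrt L\,\|\p_xf(t)\|_2.
\]
The same applies to $g$. Since $\p_xf,\p_xg\in L_2(Q_\infty)$ by $(b)$, Chebyshev's inequality shows that $(0,\infty)\setminus G$ has finite measure $\tau$.

There are constants $c,\omega>0$ such that, at all times in $G$,
\begin{equation}\label{eq:coer}
2\D(f,g)\ge A\|\p_xp\|_2^2+\theta B\|\p_xq\|_2^2\ge c\big(\|\p_xf\|_2^2+\|\p_xg\|_2^2\big)\ge\omega y.
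\end{equation}
The first inequality follows from the definition of $G$, and the last from the Poincar\'e--Wirtinger inequality. If $A,B>0$, the middle one holds because the linear map $(f,g)\mapsto(p,q)$ has determinant $R_\mu\neq0$. It also holds in the remaining cases, since $A=0$ forces $f=0$ and $q=R_\mu g$, while $B=0$ forces $g=0$ and $p=(1+R)f$.

Fix $T>0$ and set
\[
Y(s):=y(T)+2\int_s^T\D(f,g)\,dt,\qquad s\in[0,T].
\]
By $(c)$, the function $Y$ is absolutely continuous, and $Y(s)\le y(s)$ for $s=0$ and for a.e.\ $s$. Hence \eqref{eq:coer} and $\D\ge0$ give $Y'\le-\omega\mathbf 1_GY$ a.e.\ in $(0,T)$. It follows that
\[
y(T)=Y(T)\le Y(0)\,e^{-\omega(T-\tau)}\le y(0)\,e^{\omega\tau}e^{-\omega T}.
\]
In view of \eqref{eq:sq}, this proves Theorem~\ref{T:2}.\qed

\end{document}
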